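\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\win}{\omega_{\rm in}}
\newcommand{\zin}{\zeta_{\rm in}}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\HD}{\mathcal H_{DW}}
\newcommand{\So}{\mathcal S^1}

\begin{document}
\title{On Two Theorems of Lei, Liu and Ren\\ for the De Gregorio Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lei, Liu and Ren proved that the De Gregorio model is globally well-posed for non-negative vorticity, and that its ground state is exponentially stable in a weighted $H^1$ space at every rate below $3/8$. We give shorter, self-contained proofs of both theorems. The first is reduced to Picard's theorem for the Jacobian of the flow and one differentiation. No solution has to be approximated, and compact support is not needed. For the second we differentiate the distance to a line of steady states. One summation by parts gives the linear estimate, and one $L^\infty$ bound on coefficients handles both the nonlinearity and a non-zero mean.
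\end{abstract}

\section{Introduction}

Constantin, Lax and Majda \cite{CLM} proposed $\partial_t\omega=\omega H\omega$ as a model of vortex stretching. With the convection term added by De Gregorio \cite{DG}, it becomes
\begin{equation}\label{DG}
\partial_t\omega+u\,\partial_\theta\omega=\omega\,\partial_\theta u,\qquad
\partial_\theta u=H\omega,\qquad \omega(0,\cdot)=\win .
\end{equation}
The domain $\Omega$ is $\mathbb R$ or $\So=\mathbb R/2\pi\mathbb Z$. The Hilbert transform $H$ is the principal value convolution with $\frac1{\pi\theta}$ or $\frac1{2\pi}\cot\frac\theta2$, respectively. The free constant in $u$ is fixed by the gauge $u(t,0)=0$ or, on the circle, by $\int u\,d\theta=0$. By a solution we mean a distributional solution that is continuous in time with values in $H^1(\Omega)$.

Local solutions on the circle were constructed in \cite{OSW}; see also \cite{HQS}. On the line, smooth solutions that change sign can blow up \cite{CHH}. The first main theorem of Lei, Liu and Ren \cite[Theorem 1.1]{LLR} rules this out for data of one sign.

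\begin{thm}\label{GW}
Let $\Omega=\mathbb R$ or $\So$, with any of the gauges above, and let $k\ge1$ be an integer. If $\win\ge0$ and $\sqrt{\win}\in H^k(\Omega)$, then \eqref{DG} has a unique global solution, and $\omega\geq0$. For every $T>0$, both $\omega$ and $\sqrt\omega$ belong to $C([0,T];H^k)$ and depend continuously on $\sqrt{\win}\in H^k$. Moreover,
\[
\big\|\sqrt{\omega(t)}\big\|_{H^1}=\big\|\sqrt{\win}\big\|_{H^1},\qquad t\ge0 .
\]
\end{thm}

\begin{rem}
In \cite{LLR} the data are also required to have compact support. Our proof applies equally to $\win\le0$, with $\sqrt{-\omega}$ in place of $\sqrt\omega$.
\end{rem}

The stability of the ground state $-\sin\theta$ was discovered by Jia, Stewart and \v Sver\'ak \cite{JSS}, who used spectral theory and complex ODEs. The second main result of \cite{LLR} is stability in the Hilbert space
\[
\HD=\big\{\eta\in H^1(\So):\ \eta(0)=0,\ \|\eta\|<\infty\big\},\qquad
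\|\eta\|^2=\int_{\So}\frac{|\partial_\theta\eta|^2}{\sin^2\frac\theta2}\,d\theta .
\]
We have dropped their normalizing factor $\frac1{4\pi}$.

\begin{thm}\label{ST}
For every $0<\beta<\frac38$ there is $\delta>0$ with the following property. Let $\win=-\sin\theta+\zin$, where $\zin\in\HD$ and $\|\zin\|<\delta$, and let $\alpha=\frac1{2\pi}\int_{\So}\zin\,d\theta$. Then \eqref{DG} with the gauge $u(t,0)=0$ has a unique global solution. For every $T>0$, $\omega+\sin\theta$ belongs to $C([0,T];\HD)$ and depends continuously on $\zin$. With an absolute constant $C$,
\[
\|\omega(t)+\sin\theta+\alpha(\cos\theta-1)\|\le Ce^{-\beta t}\|\zin\|,\qquad t\ge0 .
\]
\end{thm}

\begin{rem}
This is \cite[Theorem 1.6]{LLR}, and the case $\alpha=0$ is \cite[Theorem 1.5]{LLR}. The integral defining $\alpha$ there must be read as a mean, because $\int\omega$ is conserved. We do not treat their separate result on the linearization at $-\sin2\theta$.
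\end{rem}

Two choices shorten the proofs. The first is to take the Jacobian of the flow as the unknown. In \cite{LLR}, $\sqrt\omega$ is constructed for smooth data by an iteration with energy estimates, and the conservation law reaches $H^1$ data through a Littlewood--Paley approximation and a further stability estimate. The Jacobian, in contrast, solves a Lipschitz ODE in $H^k$. The sign of $\omega$ and the regularity of $\sqrt\omega$ can then be read from a formula, and the energies in both theorems can be differentiated directly at the stated regularity.

The second is to expand the solution, at each time, about the \emph{nearest} steady state of the form $-\sin\theta+a(1-\cos\theta)$. The resulting orthogonality makes the nonlocal terms a telescoping sum (Lemma \ref{key}). This replaces the special basis of \cite{LLR}, its completeness, the odd and even matrices of the linearized operator, and the Hille--Yosida theorem. All remaining terms come from uniformly small changes in three coefficients, so a non-zero mean needs no second proof.

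The conserved quantity, the space $\HD$, the idea of working modulo $1-\cos\theta$ and the constant $\frac38$ are due to \cite{LLR}. The transport formulas for $\omega$ and $\partial_\theta\omega$ appear in \cite{JSS}. Chen \cite{Chen} pointed out the exact damping that convection by $\sin\theta$ produces with this weight, while quoting the full linear estimate from \cite{LLR}. Solving a fluid equation as an ODE for its flow is classical \cite{EM,MB}. It was done for periodic equations of this family in \cite{EKW,BKP}, and is suggested for \eqref{DG} in \cite{JSS,LLR}. Our elementary version uses the fact, well known for smooth circle diffeomorphisms \cite{Segal}, that a change of variable alters $H$ by a Hilbert--Schmidt operator.

For later work on sign-changing data and on excited states, see \cite{Chen2,HQS,GJ,PC}. Theorem \ref{GW} is proved in Section 2 and Theorem \ref{ST} in Section 3. The Appendix contains the local theory used in both.

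\section{Global Well-posedness for Non-negative Vorticity}

Primes denote spatial derivatives and $\|\cdot\|_p$ is the $L^p$ norm. The operator $H$ has symbol $-i\operatorname{sgn}$. Hence it is bounded on $H^k$, commutes with derivatives, and satisfies $\int gHg=0$ for real $g\in L^2$. For $k\geq1$, $H^k$ is an algebra contained in $L^\infty$.

If $(\omega,u)$ solves \eqref{DG} and $c(0)=0$, then so does the pair $\omega(t,\theta+c(t))$, $u(t,\theta+c(t))-\dot c(t)$. On the circle, the choices $\dot c=u(t,c)$ and $\dot c=\frac1{2\pi}\int u$ give mutually inverse passages between the two gauges, and they preserve the conclusions of Theorem \ref{GW}. We therefore assume $u(t,0)=0$ from now on. The following statement is proved in the Appendix.

\begin{prop}\label{local}
Let $k\geq1$ and $\win\in H^k(\Omega)$. Then \eqref{DG} has a unique maximal solution on an interval $[0,T^*)$, and $T^*=\infty$ if $\|\omega\|_{H^1}$ is bounded there. The flow $\phi$ of $u$ consists of $C^1$ diffeomorphisms fixing $0$, and $J=\phi'$ satisfies
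\begin{equation}\label{flow}
\partial_t\log J=(H\omega)\circ\phi,\qquad \omega\circ\phi=J\win .
\end{equation}
For $T<T^*$ we have $\omega\in C([0,T];H^k)$ and $\log J\in C^1([0,T];H^k)$, and both depend continuously on $\win\in H^k$. For $0\le j\le k$, the compositions $g\circ\phi^{\pm1}\in H^j$ depend continuously on $(g,t,\win)$, where $g\in H^j$.
\end{prop}

Two consequences of \eqref{flow} serve for both theorems. First,
\begin{equation}\label{dlog}
\partial_t(\log J)'=J\,(H\omega')\circ\phi\qquad\text{in }L^2 .
\end{equation}
Second, if $\win\in L^1$, then
\begin{equation}\label{mass}
\frac d{dt}\int\omega=\frac d{dt}\int J^2\win=2\int\omega H\omega=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{GW}]
Put $\fin=\sqrt{\win}$, so that $\win\in H^k\cap L^1$. By \eqref{flow}, $\omega\ge0$, and $f=\sqrt\omega$ is given by
\[
f\circ\phi=\sqrt J\,\fin .
\]
Hence $f\in C([0,T^*);H^k)$, with continuous dependence on $\fin$. Differentiating this formula gives
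\[
p:=\sqrt J\,(f'\circ\phi)=\fin'+\tfrac12\fin(\log J)' .
\]
By \eqref{dlog}, $p$ is $C^1$ in time with values in $L^2$, and $\partial_tp=\frac12\sqrt J\,(fH\omega')\circ\phi$. Changing variables,
\[
\frac d{dt}\|f'\|_2^2=\frac d{dt}\|p\|_2^2=\int f'fH\omega'=\frac12\int\omega'H\omega'=0 .
\]
Together with \eqref{mass}, this shows that $\|f\|_{H^1}$ is constant. Since $\|\omega\|_{H^1}\lesssim\|f\|_{H^1}^2$, we conclude that $T^*=\infty$.
\end{proof}

\section{Exponential Stability of the Ground State}

In this section $\Omega=\So$, implicit constants are absolute, and
\[
s=\Big|\sin\frac\theta2\Big|,\qquad \kappa=\cot\frac\theta2=\frac{2s'}s=\frac{\sin\theta}{2s^2}.
\]
The velocity of $\eta\in\HD$ is the function $v$ with $v'=H\eta$ and $v(0)=0$. Integrating from $0$ gives $|v|\lesssim s\|v'\|_\infty$ and, by Cauchy--Schwarz, $|\eta|\lesssim s^{3/2}\|\eta\|$. Also $\|v'\|_\infty\lesssim\|\eta\|_{H^1}\lesssim\|\eta\|$. Thus
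\begin{equation}\label{basic}
\|\eta/s\|_\infty+\|v/s\|_\infty+\|v'\|_\infty+\|H\eta'\|_2\lesssim\|\eta\| .
\end{equation}

\subsection{The linear estimate}

\begin{lem}\label{key}
If $\eta$ is orthogonal to $1-\cos\theta$ in $\HD$, that is, if $\int\kappa\eta'=0$, then
\[
-\int\kappa\eta'\,(H\eta'+\eta+v)\le\frac1{16}\|\eta\|^2 .
\]
\end{lem}

\begin{proof}
Write $\eta'=(1-e^{-i\theta})h$, where $h=\sum_{n\in\mathbb Z} h_ne^{in\theta}\in L^2$. Then
\[
\kappa\eta'=i(1+e^{-i\theta})h,\qquad \|\eta\|^2=8\pi\sum_{n\in\mathbb Z}|h_n|^2 .
\]
The real functions $\eta'$ and $\kappa\eta'$ have Fourier coefficients $h_n-h_{n+1}$ and $i(h_n+h_{n+1})$. Both have mean zero, so $h_0=h_1=0$. For $n\ge1$, the $n$th coefficient of $H\eta'+\eta+v$ is $-i\mu_n(h_n-h_{n+1})$, where
\[
\mu_n=1+\frac1n-\frac1{n^2}.
\]
Note that $\mu_2-\mu_1=\frac14$ and that $\mu_n$ decreases for $n\ge2$. By Parseval's identity and summation by parts,
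\begin{align*}
-\int\kappa\eta'\,(H\eta'+\eta+v)&=4\pi\sum_{n\ge1}\mu_n\big(|h_n|^2-|h_{n+1}|^2\big)\\
&=4\pi\sum_{n\ge2}(\mu_n-\mu_{n-1})|h_n|^2\le\pi|h_2|^2 .
\end{align*}
Finally, $-h_2$ and $h_{-1}$ are the coefficients of $\eta'$ at $n=\pm1$. They are complex conjugates, so $\|\eta\|^2\ge16\pi|h_2|^2$.
\end{proof}

\begin{rem}
Lemma \ref{key} is the nonlocal part of the linear estimate of \cite{LLR}. Up to constant factors, the real and imaginary parts of the $h_n$, $n\geq2$, are the coordinates used there.
\end{rem}

\subsection{The energy identity}

For $a\in\mathbb R$ let $\omega_a=-\sin\theta+a(1-\cos\theta)$. Since $H\omega_a=-\omega_a'$, this is a steady state with velocity $-\omega_a$. Its mean is $a$.

\begin{lem}\label{energy}
Let $\zin\in\HD$, and let $\omega$ be the solution with $\win=-\sin\theta+\zin$. Fix $a\in\mathbb R$ and put $\eta=\omega-\omega_a$, $v=u+\omega_a$. For $T<T^*$, $\eta$ belongs to $C([0,T];\HD)$ and depends continuously on $\zin$. The function $\|\eta\|^2$ is $C^1$, and
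\begin{equation}\label{id}
\frac d{dt}\|\eta\|^2=\int(u'-\kappa u)\Big(\frac{\eta'}s\Big)^2
+2\int\frac{\eta'}s\Big(\frac\omega s\,H\eta'-\omega_a''\,\frac{\eta+v}s\Big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{flow}, $\eta(t,0)=0$ and $\omega'\circ\phi=\win'+\win(\log J)'$. So \eqref{dlog} gives $\partial_t(\omega'\circ\phi)=(\omega H\omega')\circ\phi$. Subtract $\partial_t(\omega_a'\circ\phi)=(u\omega_a'')\circ\phi$ and use $H\omega_a'=-\omega_a''$. After integration in time we obtain
\begin{equation}\label{duh}
\frac{\eta'\circ\phi}s=\frac{\win'-\omega_a'}s+\int_0^t\frac{G\circ\phi}s\,d\tau,\qquad
G=\omega H\eta'-\omega_a''(\omega+u).
\end{equation}
The quotients $(\omega\circ\phi)/s=J\win/s$ and $(u\circ\phi)/s$ belong to $C([0,T];L^\infty)$. For the first this follows from \eqref{basic}. For the second it holds because $u\circ\phi\in C([0,T];C^1)$ vanishes at $0$. Hence the left side of \eqref{duh} is in $C^1([0,T];L^2)$.

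Since $u(t,0)=0$, the function $u'-\kappa u$ is continuous on $[0,T]\times\So$. Therefore
\begin{equation}\label{weight}
\frac{s\sqrt J}{s\circ\phi}=\exp\Big(\frac12\int_0^t(u'-\kappa u)\circ\phi\,d\tau\Big)
\end{equation}
is in $C^1([0,T];L^\infty)$; the equality follows by taking logarithmic time derivatives. The product of \eqref{duh} and \eqref{weight} is $q=\sqrt J\,(\eta'/s)\circ\phi$. Thus $q\in C^1([0,T];L^2)$, and
\[
\partial_tq=\sqrt J\,\Big(\frac12(u'-\kappa u)\frac{\eta'}s+\frac Gs\Big)\circ\phi .
\]
As $\|q\|_2=\|\eta\|$ and $\omega+u=\eta+v$, this proves \eqref{id}. By Proposition \ref{local} and \eqref{basic}, the right sides of \eqref{duh} and \eqref{weight} depend continuously on $\zin$ in $C([0,T];L^2)$ and $C([0,T];L^\infty)$, respectively. Hence so does $\eta'/s=(q/\sqrt J)\circ\phi^{-1}\in C([0,T];L^2)$.
\end{proof}

\subsection{Nonlinear stability}

\begin{proof}[Proof of Theorem \ref{ST}]
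For $t<T^*$ let
\[
D(t)=\min_{a\in\mathbb R}\|\omega(t)-\omega_a\| .
\]
By Lemma \ref{energy}, $\|\omega(t)-\omega_a\|^2$ is a quadratic polynomial in $a$ with $C^1$ coefficients, the leading one a positive constant. So $D^2$ is $C^1$, and its derivative is \eqref{id} evaluated at the minimizing $a$. For this $a$, the function $\eta=\omega-\omega_a$ has norm $D$ and is orthogonal to $1-\cos\theta$.

By \eqref{mass}, the mean of $\eta$ is $\alpha-a$. Hence $|a-\alpha|\lesssim D$, and
\begin{equation}\label{close}
\|\omega-\omega_\alpha\|\lesssim D,\qquad |a|+\|\omega+\sin\theta\|\lesssim\varepsilon:=|\alpha|+D .
\end{equation}
Apply \eqref{basic} to $\omega+\sin\theta$, whose velocity is $u-\sin\theta$. Since $\cos\theta-\kappa\sin\theta=-1$, the three coefficients in \eqref{id} satisfy, uniformly in $\theta$,
\[
u'-\kappa u=-1+O(\varepsilon),\qquad
\frac\omega s=-\frac{\sin\theta}s+O(\varepsilon),\qquad
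\omega_a''=\sin\theta+O(\varepsilon).
\]
The other factors, $\eta'/s$, $H\eta'$ and $(\eta+v)/s$, are $O(D)$ in $L^2$ by \eqref{basic}. Lemma \ref{key} now gives
\[
\frac d{dt}D^2\le-D^2-4\int\kappa\eta'\,(H\eta'+\eta+v)+C\varepsilon D^2
\le\Big(-\frac34+C(|\alpha|+D)\Big)D^2 .
\]
We have $|\alpha|+D(0)\lesssim\|\zin\|$, so we may choose $\delta$ such that $C(|\alpha|+D)<\frac34-2\beta$ at $t=0$. While this inequality holds, $D$ does not increase, so it holds on all of $[0,T^*)$. Hence $D(t)\le e^{-\beta t}D(0)$, and \eqref{close} yields the stated decay. In particular $\|\omega\|_{H^1}$ is bounded, so $T^*=\infty$. Uniqueness and continuous dependence were proved in Proposition \ref{local} and Lemma \ref{energy}.
\end{proof}

\section{Appendix}

We prove Proposition \ref{local}. Let $\mathcal U_k$ be the set of $J\in1+H^k(\Omega)$ with $\inf J>0$ and, on the circle, $\int J=2\pi$. It is an open subset of an affine Hilbert space. For $J\in\mathcal U_k$ put
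\[
\phi(x)=\int_0^xJ,\qquad H_Jg=\big(H(g\circ\phi^{-1})\big)\circ\phi,\qquad
N_k(J)=\|J-1\|_{H^k}+\|1/J\|_\infty .
\]
Then $\phi$ is a $C^1$ diffeomorphism of $\Omega$. The maps $(g,J)\mapsto g\circ\phi^{\pm1}$ are continuous from $H^j\times\mathcal U_k$ to $H^j$ for $0\le j\le k$. For $j=0$ this follows from a change of variables and the density of $C_c$ in $L^2$. It follows for larger $j$ by induction from
\begin{equation}\label{chain}
(g\circ\phi)'=J\,(g'\circ\phi),\qquad (g\circ\phi^{-1})'=(g'/J)\circ\phi^{-1}.
\end{equation}

\begin{lem}\label{HS}
Let $k\ge1$ and $0\le j\le k+1$. On each set $\{J\in\mathcal U_k:N_k(J)\le M\}$, the map $J\mapsto H_J$ is bounded and Lipschitz in the operator norm of $H^j$.
\end{lem}

\begin{proof}
Let $j=0$ and $\Omega=\mathbb R$. For $g\in C_c^\infty$, substitute $\phi(y)$ for the variable of integration in $H_Jg$. The principal value is unaffected, since $\phi$ is a $C^1$ diffeomorphism. With $x=y+z$, the kernel of $\pi(H_J-H)$ is therefore
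\[
\frac{J(y)}{\phi(x)-\phi(y)}-\frac1{x-y}=\frac1Q\cdot\frac{J(y)-Q}z,\qquad
Q=\int_0^1J(y+\tau z)\,d\tau\ge\frac1M .
\]
The factor $1/Q$ is bounded and Lipschitz in $J$ in the supremum norm. The other factor is linear in $J-1$. By Minkowski's inequality, its norm in $L^2(dy)$ is at most
\[
\min\big(\|J'\|_2,\ 2\|J-1\|_2/|z|\big)\le\min(1,2/|z|)\,\|J-1\|_{H^1},
\]
which is square integrable in $z$. So the kernel is bounded and Lipschitz in $J$ in the norm of $L^2(dx\,dy)$, and this norm dominates the operator norm on $L^2$.

On the circle take $|z|\le\pi$ and write $\frac12\cot\frac z2=\frac1z+r(z)$, where $r$ is smooth on $(-2\pi,2\pi)$. The kernel acquires the extra term $J(y)r(zQ)-r(z)$. Since $|zQ|=|\phi(x)-\phi(y)|\le2\pi-\pi/M$, this term is bounded and Lipschitz in $J$ in the supremum norm.

For $1\le j\le k+1$, use induction and the identity $(H_Jg)'=JH_J(g'/J)$, which follows from \eqref{chain}. Multiplication by $J^{\pm1}$ on $H^{j-1}$ is bounded and Lipschitz in $J$ because $j-1\le k$.
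\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
\textbf{Reduction to an ODE.} Let $\omega$ be a solution on $[0,T]$. Since $u'=H\omega$ is bounded and continuous, $u$ has a $C^1$ flow $\phi$ fixing $0$, whose Jacobian satisfies
\begin{equation}\label{logJ}
\log J=\int_0^t(H\omega)\circ\phi\,d\tau .
\end{equation}
This bounds $\|\log J\|_\infty$. By \eqref{chain} the integrand is then bounded in $H^1$. Hence $J\in C([0,T];\mathcal U_1)$, and $N_1(J)$ is bounded in terms of $T$ and $\sup_t\|\omega\|_{H^1}$. By the equation, $\omega$ is locally $H^1$ in $(t,\theta)$, so the chain rule applies:
\begin{equation}\label{equiv}
\partial_t\Big(\frac{\omega\circ\phi}J\Big)=\frac{(\partial_t\omega+u\omega'-u'\omega)\circ\phi}J .
\end{equation}
Thus \eqref{flow} holds, and
\begin{equation}\label{ODE}
\partial_tJ=F(J):=J\,H_J(J\win),\qquad J|_{t=0}=1 .
\end{equation}
Conversely, let $J\in C^1([0,T];\mathcal U_k)$ solve \eqref{ODE}. Put $\omega=(J\win)\circ\phi^{-1}$, which is in $C([0,T];H^k)$ and locally $H^1$ in $(t,\theta)$, and let $u$ be its velocity. Then \eqref{ODE} reads $\partial_t\phi'=(u\circ\phi)'$. Integrating from $x=0$ shows that $\phi$ is the flow of $u$, and \eqref{equiv} shows that $\omega$ solves \eqref{DG}.

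\smallskip\noindent
\textbf{Existence, uniqueness and dependence on the data.} By Lemma \ref{HS}, $F$ is bounded and Lipschitz in $(J,\win)$, with values in $H^k$, wherever $N_k(J)+\|\win\|_{H^k}$ is bounded. On the circle, $\int F(J)=\int H\big((J\win)\circ\phi^{-1}\big)=0$. Picard's theorem therefore gives a unique maximal $C^1$ solution of \eqref{ODE} in $\mathcal U_k$. It depends continuously on $\win$ and persists as long as $N_k(J)$ is bounded.

\smallskip\noindent
\textbf{Continuation.} Suppose that this solution exists on a finite interval $[0,T)$ and that $\|\omega\|_{H^1}$ is bounded there. We saw after \eqref{logJ} that $N_1(J)$ is bounded. Suppose that $N_j(J)$ is bounded for some $1\le j<k$. Lemma \ref{HS} bounds $H_J$ on both $H^j$ and $H^{j+1}$. With the Leibniz estimate
\[
\|g_1g_2\|_{H^{j+1}}\lesssim\|g_1\|_{H^{j+1}}\|g_2\|_{H^j}+\|g_1\|_{H^j}\|g_2\|_{H^{j+1}},
\]
this gives $\|F(J)\|_{H^{j+1}}\le C(1+\|J-1\|_{H^{j+1}})$ on $[0,T)$. By Gronwall's inequality, $N_{j+1}(J)$ is bounded. Hence $N_k(J)$ is bounded and the solution extends past $T$. This proves the continuation criterion, and shows that $T^*$ does not depend on $k$.
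\end{proof}

\begin{thebibliography}{99}

\bibitem{BKP} M. Bauer, B. Kolev and S. C. Preston, \textit{Geometric investigations of a vorticity model equation}. J. Differential Equations 260, 478--516 (2016).

\bibitem{Chen} J. Chen, \textit{On the slightly perturbed De Gregorio model on $S^1$}. Arch. Ration. Mech. Anal. 241 (2021); arXiv:2010.12700.

\bibitem{Chen2} J. Chen, \textit{On the regularity of the De Gregorio model for the 3D Euler equations}. arXiv:2107.04777.

\bibitem{CHH} J. Chen, T. Y. Hou and D. Huang, \textit{On the finite time blowup of the De Gregorio model for the 3D Euler equations}. Comm. Pure Appl. Math. 74 (2021); arXiv:1905.06387.

\bibitem{CLM} P. Constantin, P. D. Lax and A. Majda, \textit{A simple one-dimensional model for the three-dimensional vorticity equation}. Comm. Pure Appl. Math. 38, 715--724 (1985).

\bibitem{DG} S. De Gregorio, \textit{A partial differential equation arising in a 1D model for the 3D vorticity equation}. Math. Methods Appl. Sci. 19, 1233--1255 (1996).

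\bibitem{EM} D. G. Ebin and J. Marsden, \textit{Groups of diffeomorphisms and the motion of an incompressible fluid}. Ann. of Math. 92, 102--163 (1970).

\bibitem{EKW} J. Escher, B. Kolev and M. Wunsch, \textit{The geometry of a vorticity model equation}. Commun. Pure Appl. Anal. 11, 1407--1419 (2012).

\bibitem{GJ} J. Guo and Q. Jiu, \textit{Stability and instability on the De Gregorio modification of the Constantin-Lax-Majda model}. arXiv:2506.02800.

\bibitem{HQS} T. Y. Hou, X. Qin and P. Song, \textit{The periodic generalized Constantin--Lax--Majda equation II: Global regularity and singularity formation}. arXiv:2611.36523.

\bibitem{JSS} H. Jia, S. Stewart and V. \v Sver\'ak, \textit{On the De Gregorio modification of the Constantin--Lax--Majda model}. Arch. Ration. Mech. Anal. 231, 1269--1304 (2019).

\bibitem{LLR} Z. Lei, J. Liu and X. Ren, \textit{On the Constantin-Lax-Majda model with convection}. Comm. Math. Phys. 375 (2020); arXiv:1811.09754. Theorem numbers refer to the arXiv text.

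\bibitem{MB} A. J. Majda and A. L. Bertozzi, \textit{Vorticity and Incompressible Flow}. Cambridge University Press (2002).

\bibitem{OSW} H. Okamoto, T. Sakajo and M. Wunsch, \textit{On a generalization of the Constantin--Lax--Majda equation}. Nonlinearity 21, 2447--2461 (2008).

\bibitem{PC} M. M. G. Pascual-Caballo, \textit{On the instability of De Gregorio excited states}. arXiv:2610.03287.

\bibitem{Segal} G. Segal, \textit{Unitary representations of some infinite dimensional groups}. Comm. Math. Phys. 80, 301--342 (1981).

\end{thebibliography}
\end{document}
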